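\documentclass[12pt]{amsart}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amssymb,stmaryrd}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\PP}{\mathbb P}
\newcommand{\Gm}{\mathbb G_m}
\newcommand{\Ga}{\mathbb G_a}
\newcommand{\cB}{\mathcal B}
\newcommand{\cG}{\mathcal G}
\newcommand{\cL}{\mathcal L}
\newcommand{\cP}{\mathcal P}
\newcommand{\cR}{\mathcal R}
\newcommand{\cU}{\mathcal U}
\newcommand{\cX}{\mathcal X}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\Mm}{\mathcal M}
\newcommand{\oo}{\mathcal O}
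\newcommand{\mm}{\mathfrak m}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Bun}{Bun}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\slope}{slope}

\title[Twisted equivariant bundles for finite group schemes]{Moduli spaces of twisted equivariant $G$-bundles for finite group schemes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $X$ be a smooth projective curve over a noetherian scheme $S$, $\Gamma$ a finite flat group scheme acting on $X$ and $G$ a split reductive group. An extension of $\Gamma$ by $G$ determines a notion of twisted $\Gamma$-equivariant $G$-bundle over $X$. We prove that the polystable ones have a projective moduli space over $S$, provided that at each point of $S$ either $\Gamma$ is \'etale or the residue characteristic is not a torsion prime of $G$. This extends a theorem of Barajas over $\C$ to all finite group actions in positive and mixed characteristic, wild ones included, and to non-reduced group schemes. The condition on the characteristic is optimal: projectivity fails at every torsion prime of every $G$. The proof rests on a finiteness theorem for the fixed points of a finite flat group scheme on a GIT quotient stack.
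\end{abstract}

\maketitle

\section{Introduction}

Let $X$ be a smooth projective curve over a connected noetherian scheme $S$, let $\Gamma$ be a finite flat $S$-group scheme acting on $X$, and let $G$ be a split connected reductive group. Fix an extension
\begin{equation}\label{eq-extension}
1\to G\to\hat G\to\Gamma\to1 .
\end{equation}
A \textbf{twisted $\Gamma$-equivariant $G$-bundle} is a $G$-bundle over $X$ with an action of $\hat G$ which extends the action of $G$ and covers the action of $\Gamma$ on $X$.

If $S=\Spec\C$ and $\Gamma$ acts faithfully, these are the $(\theta,c)$-twisted equivariant bundles for which Barajas \cite{Bar} constructed a projective moduli space. The purpose of this paper is to find the characteristics in which that theorem remains true. The answer involves the \textbf{torsion primes} of $G$, recalled in Definition \ref{def-torsion}. The groups $\GL_n$, $\SL_n$ and $\Sp_{2n}$ have none, those of $\PGL_n$ are the prime divisors of $n$, and those of $E_8$ are $2$, $3$ and $5$.

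\vspace{5pt}
{\bf Main Theorem} (Theorem \ref{th-main}). {\it Assume that, for every $s\in S$, either $\Gamma_s$ is \'etale or the characteristic of $s$ is not a torsion prime of $G$. Then the stack of semistable twisted $\Gamma$-equivariant $G$-bundles of fixed topological type has an adequate moduli space $\Mm(X,G,\hat G)$, which is projective over $S$ and finite over the moduli space of $G$-bundles. Its geometric points are the isomorphism classes of polystable objects, and an open subscheme classifies the stable ones.}
\vspace{5pt}

For an ordinary finite group $\Gamma$ the hypothesis is always satisfied. Thus the order of $\Gamma$ need not be invertible on $S$, and the action may be wildly ramified or have a kernel. For general $\Gamma$, no torsion prime can be allowed.

\vspace{5pt}
{\bf Converse} (Theorem \ref{th-torsion}). {\it Let $p$ be a torsion prime of $G$. There is a finite group scheme $\Gamma$ over $\mathbb F_p$ such that, for every curve $X$ over an algebraically closed field of characteristic $p$ with trivial $\Gamma$-action, the topologically trivial semistable $\Gamma$-equivariant $G$-bundles have no proper moduli space.}
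\vspace{5pt}

Projectivity can also fail for faithful actions, and for linearly reductive $\Gamma$ in mixed characteristic; see Remark \ref{rem-examples}. Taking $X=\PP^1$ we obtain the following.

\vspace{5pt}
{\bf Corollary} (Corollary \ref{cor-hom}). {\it The quotient $\Hom(\Gamma,G)\sslash G$ is finite over $S$ for all finite flat group schemes $\Gamma$ over all noetherian $\Z_{(p)}$-schemes $S$ if and only if $p$ is not a torsion prime of $G$.}
\vspace{5pt}

To prove the Main Theorem we regard twisted equivariant bundles as the fixed points of an action of $\Gamma$ on the stack of $G$-bundles. For any GIT quotient stack $\cX$ with a $\Gamma$-action, the fixed stack $\cX^\Gamma$ has a moduli space which is affine over that of $\cX$, and the question is whether it is finite. Theorem \ref{th-fixed} says that it is always finite for \'etale $\Gamma$. It is finite for all finite flat $\Gamma$ exactly when $\cX$ satisfies a condition (U): every action of a finite subgroup scheme of a vector group on an object of $\cX$ degenerates to a trivial action.

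In the valuative criterion we must make an action of $\Gamma$ on a generic fibre integral. We join the trivial group to $\Gamma$ by a path of congruence subgroups $\Gamma_r$, indexed by a real number $r\ge0$, and make the action of $\Gamma_r$ integral as $r$ decreases. When $\Gamma_r$ acquires new connected components we use the Bruhat--Tits fixed point theorem. Condition (U) allows us to decrease $r$ further.

The paper is organized as follows. Section \ref{sec-bundles} contains the definitions and compares semistability with that of the underlying bundle. In Section \ref{sec-parameter} we build a parameter space for a fixed stack, and in Section \ref{sec-finite} we prove the finiteness theorem. Section \ref{sec-trivial} treats the case $\Gamma=1$ over an arbitrary base. In Section \ref{sec-general} we identify the closed points, verify (U) and prove the Main Theorem. Section \ref{sec-torsion} contains the converse.

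In characteristic zero there are several results close to \cite{Bar}. Balaji--Seshadri \cite{BS} and Alper--Halpern-Leistner--Heinloth \cite{AHH} construct moduli spaces of \textbf{parahoric bundles}, and Olsson--Reppen--Tajakka \cite{ORT} treat \textbf{non-connected structure groups}. Bu \cite[Section 3]{Bu} proves that the \textbf{fixed stack} of a finite group, on a stack with a separated good moduli space, has a good moduli space finite over the original one. This already gives the characteristic zero case of Theorem \ref{th-fixed}. Our contribution concerns positive and mixed characteristic, and above all wild actions and non-reduced group schemes.

For $\Gamma=1$ over a field, the moduli space is due to Ramanathan \cite{Ram} and G\'omez--Langer--Schmitt--Sols \cite{GLSS}, and semistable reduction in positive characteristic is due to Heinloth \cite{He1}. The use of buildings to prove finiteness of maps between GIT quotients in mixed characteristic appears in Cotner's work on \textbf{character varieties} \cite{Cot}. Torsion primes are known to govern non-toral elementary abelian subgroups \cite{St} and nilpotent subalgebras lying in no Borel subalgebra \cite{LMT}; our counterexamples come from the first of these phenomena. At a torsion prime we do not classify the individual actions for which the moduli space is still projective.

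\section{Twisted equivariant \texorpdfstring{$G$}{G}-bundles}\label{sec-bundles}

We keep the data $S$, $X$, $\Gamma$, $G$ and (\ref{eq-extension}) of the introduction. The fibres of $X$ are geometrically connected of genus $g$. The letter $k$ denotes an algebraically closed field over $S$, of characteristic $p\ge0$. Subgroups, centralizers and invariance are scheme-theoretic. Projective means proper with a relatively ample line bundle. For a cocharacter $\lambda$ we write $P(\lambda)$ for the parabolic subgroup on whose Lie algebra $\lambda$ has non-negative weights, and limits are taken as $z\to0$.

\begin{definition}
A \textbf{twisted $\Gamma$-equivariant $G$-bundle} parametrized by an $S$-scheme $T$ is a $G$-bundle $Q\to X_T$ with a right $\hat G$-action which extends the $G$-action and covers the right action of $\Gamma$ on $X_T$. If $\hat G=G\times\Gamma$ we omit the word twisted.
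\end{definition}

The topological type of such a bundle is a $\Gamma$-invariant element $d\in\pi_1(G)$. We fix $d$ and write $\Bun$ for the stack of $G$-bundles of type $d$.

\begin{definition}[\cite{St}]\label{def-torsion}
A prime $p$ is a \textbf{torsion prime} of $G$ if it divides the order of $\pi_1([G,G])$, or if one of the following holds.
\begin{itemize}
\item $p=2$ and $G$ has a simple factor of type other than $A_n$ and $C_n$.
\item $p=3$ and $G$ has a simple factor of type $F_4$, $E_6$, $E_7$ or $E_8$.
\item $p=5$ and $G$ has a simple factor of type $E_8$.
\end{itemize}
Here $B_2=C_2$ and $D_3=A_3$. The hypothesis of the Main Theorem will be called (T).
\end{definition}

Let $G'$ be simple, of type other than $A_n$, $C_n$ and $G_2$, and suppose that $p$ is not a torsion prime of its simply connected cover. Then $p$ is very good for $G'$, and the following facts are available.
\begin{enumerate}
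\item[(V1)] There are finitely many nilpotent orbits in $\Lie G'$, and their stabilizers are smooth \cite[I.5]{SS}.
\item[(V2)] There are conjugation-equivariant isomorphisms between the formal neighbourhoods of $1\in G'$ and $0\in\Lie G'$, and between the unipotent and nilpotent varieties \cite[9.3]{BR}.
\end{enumerate}

\subsection{Parabolic subgroups and filtrations}

Let $Q$ be a $G$-bundle over $X_k$ and let $\cG_Q\to X_k$ be its group scheme of automorphisms. Parabolic subgroups $\cP\subset\cG_Q$ correspond to reductions of $Q$ to standard parabolic subgroups $P\subset G$. Set $\deg\cP:=\deg\Lie\cP$. The bundle $Q$ is semistable if $\deg\cP\le0$ for all $\cP$.

Let $I$ be the set of simple roots which are not roots of the Levi subgroup of $P$. For $\alpha\in I$, the fundamental weight $\omega_\alpha$, taken in the rational span of the roots, is a rational character of $P$. Let $d_\alpha$ be its degree on the reduction. Then $\deg\cP$ is a combination of the $d_\alpha$, $\alpha\in I$, with positive coefficients. Applying this also to maximal parabolic subgroups, we see that
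\begin{equation}\label{eq-degrees}
\text{if $Q$ is semistable, then all $d_\alpha\le0$, and $\deg\cP=0$ if and only if all $d_\alpha=0$.}
\end{equation}

Among the parabolic subgroups of maximal degree there is a largest one, the \textbf{canonical parabolic subgroup}. It is characterized by the semistability of its Levi quotient and the positivity of certain degrees which depend only on the Levi bundle \cite[Section 7]{Be2}. The bundles all of whose parabolic subgroups have degree at most $c$ form an open substack $\Bun^{\le c}\subset\Bun$ \cite[Section 7]{Be1}. It is of finite type over $S$: every bundle has a Borel reduction on which the degrees of the simple roots are bounded below in terms of $g$ \cite[2.2.6]{Har}, and in $\Bun^{\le c}$ this leaves finitely many possible degrees. We write $\Bun^{ss}:=\Bun^{\le0}$.

A \textbf{filtration} of $Q$ is a pair $(\cP,\lambda)$, where $\lambda$ is a central cocharacter of $\cP/R_u\cP$ which is positive on the roots of $R_u\cP$. Every $\cP$ has a canonical such $\lambda$, the sum of the coroots of $R_u\cP$. Let $\Theta:=[\mathbb A^1_k/\Gm]$. The Rees construction is a functorial bijection between filtrations of $Q$ and extensions of $Q$ from $X_k\times\{1\}$ to $X_k\times\Theta$; see \cite[Section 1]{He3}. The fibre of the extension over $0$, denoted by $\gr Q$, is induced from the Levi bundle.

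\begin{lemma}\label{lemma-gr}
If $Q$ is semistable, then $\gr Q$ is semistable if and only if $\deg\cP=0$.
\end{lemma}
\begin{proof}
We may view $\lambda$ as a cocharacter of $\cG_{\gr Q}$ with centralizer $\cL=\cP/R_u\cP$. The subgroups $P(\pm\lambda)$ have degree $\pm\deg\cP$, which gives one implication.

Suppose that $\deg\cP=0$. The canonical parabolic subgroup $\cR$ of $\gr Q$ is normalized by $\lambda(k^*)$, so it contains $\lambda$, and hence contains a Borel subgroup of $\cL$. The character $\det\Lie\cR$ of this Borel subgroup is a sum of roots of $G$ and is dominant for $\cL$. It therefore equals $\sum c_\alpha\omega_\alpha$ with $c_\alpha\ge0$ for $\alpha\notin I$. The preimage of the Borel subgroup in $\cP$ is a Borel subgroup of $\cG_Q$ with the same degrees. By (\ref{eq-degrees}), $\deg\cR=\sum c_\alpha d_\alpha\le0$.
\end{proof}

\subsection{Semistable twisted equivariant \texorpdfstring{$G$}{G}-bundles}

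If $Q$ is twisted equivariant, then $\hat G$ acts on $\cG_Q$ by conjugation and $G$ acts trivially. Thus $\Gamma$ acts on $\cG_Q$, covering its action on $X_k$.

\begin{definition}\label{def-stability}
A twisted equivariant $G$-bundle $Q$ over $X_k$ is:
\begin{itemize}
\item \textbf{semistable} if $\deg\cP\le0$ for every $\Gamma$-invariant parabolic subgroup $\cP\subset\cG_Q$;
\item \textbf{stable} if $\deg\cP<0$ for every such $\cP\ne\cG_Q$;
\item \textbf{polystable} if it is semistable and every such $\cP$ of degree $0$ has a $\Gamma$-invariant Levi subgroup.
\end{itemize}
We write $\cB^{ss}$ for the stack of semistable twisted equivariant bundles of type $d$.
\end{definition}

\begin{remark}
Over $\C$ we may write $\hat G=G\times_{(\theta,c)}\Gamma$ with $\theta$ preserving a pinning. Invariant parabolic subgroups are then invariant reductions to $\theta$-stable standard parabolic subgroups, and likewise for Levi subgroups. We recover the notions of Garc\'ia-Prada, Gothen and Mundet i Riera used in \cite[Section 2.1]{Bar}, the parameter $\zeta$ being determined by $d$.
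\end{remark}

\begin{proposition}\label{prop-underlying}
Assume either (T) or $g\le1$. A twisted equivariant bundle is semistable if and only if its underlying $G$-bundle is semistable.
\end{proposition}
\begin{proof}
We must show that the canonical parabolic subgroup $\cR$ is invariant. It is invariant under $\Gamma(k)$ by uniqueness, so it remains to treat the infinitesimal group $\Gamma^0_k$. We may assume that $g\le1$ or that $p$ is not a torsion prime.

The adjoint group of $\cG_Q$ is a product of simple factors $\cG'$, each preserved by $\Gamma_k^0$, and $\cR$ corresponds to the product of their canonical parabolic subgroups $\cR'$. The group $\Gamma^0_k$ acts on the $k$-scheme of parabolic subgroups of $\cG'$. It fixes $\cR'$ as soon as the tangent space $H^0(\Lie\cG'/\Lie\cR')$ vanishes. This is so in types $A_n$ and $C_n$, and in type $G_2$ for $p\neq2$, by \cite[Theorem 1]{He2}. It is also so for $g\le1$. Indeed, semistable bundles then remain semistable under Frobenius pullback (see \cite{Sun} for $g=1$), so by \cite[Theorem 3.23]{RR} the bundle $\Lie\cG'/\Lie\cR'$ is filtered by semistable bundles of negative degree.

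In the remaining cases $g\ge2$ and (V2) applies. Then $\Gamma_k^0$ acts trivially on $X_k$, and so acts on $\cG'$ through the algebraic group $A$ of global sections of $\cG'$. By (V2), the formal neighbourhood of $1$ in $A$ is isomorphic to that of $0$ in $H^0(\Lie\cG')$. Hence $A$ is smooth. As $A(k)$ preserves $\cR'$, so does $A$.
\end{proof}

\section{The parameter space of fixed points}\label{sec-parameter}

We use adequate moduli spaces \cite{Alp}, which are the analogue for stacks of good GIT quotients. If $\cX$ is of finite type over $S$ and $\cX\to M$ is an adequate moduli space, then $M$ is of finite type over $S$, the map is surjective and universally closed, and $M(k)$ is the set of closed points of $\cX_k$ \cite[Theorems 5.3.1 and 6.3.3]{Alp}. The map is universal among maps to algebraic spaces \cite[Theorem 3.12]{AHR}.

We also need two forms of the Hilbert--Mumford criterion, for a reductive group $H$ acting on an affine $k$-variety with a point $y$.
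\begin{enumerate}
\item[(H1)] There is a cocharacter $\lambda$ such that $\lim\lambda(z)y$ exists and has closed orbit \cite{Kem}.
\item[(H2)] If $\lim\lambda(z)y$ exists and lies in $Hy$, then some conjugate of $\lambda$ under $R_uP(\lambda)$ fixes $y$ \cite[Theorem 3.3]{BMRT}.
\end{enumerate}

\begin{definition}
An algebraic stack $\cX$ of finite type over $S$ is of \textbf{GIT type} if it has a separated adequate moduli space $M$ and, \'etale locally on $M$, it has a \textbf{faithful} vector bundle, that is, one on whose fibres the stabilizers act faithfully.
\end{definition}

An \textbf{action} of $\Gamma$ on $\cX$ is an algebraic stack $\cZ\to B\Gamma$ with an identification $\cX=\cZ\times_{B\Gamma}S$. The \textbf{fixed stack} $\cX^\Gamma$ sends $T$ to the groupoid of sections of $\cZ_T\to B\Gamma_T$. For the trivial action it classifies pairs $(x,a)$, where $x$ is an object of $\cX$ and $a:\Gamma\to\Aut(x)$ is a homomorphism.

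\begin{remark}\label{rem-fixed}
Let $\cZ(T)$ consist of a $\Gamma$-torsor $T'\to T$ and a $G$-bundle over $X\times_ST'$ whose $G$-action is extended to a $\hat G$-action covering the diagonal action of $\Gamma$. If $T'$ is trivialized, restriction to the unit section identifies these with $G$-bundles over $X_T$. This defines an action of $\Gamma$ on the stack of $G$-bundles, whose fixed stack is the stack of twisted equivariant bundles. The open substack $\Bun^{ss}$ is preserved. Under the hypothesis of Proposition \ref{prop-underlying} we have $\cB^{ss}=(\Bun^{ss})^\Gamma$.
\end{remark}

\begin{proposition}\label{prop-parameter}
Let $\Gamma$ act on a stack $\cX$ of GIT type. \'Etale locally on $M/\Gamma$, there is an affine scheme $Y$ with an action of $\Gamma\times H$, where $H=\GL_n$, such that $\cX=[Y/H]$ and $\cX^\Gamma=[Y'/H]$ for the closed subscheme
\[
Y':=\{(y,\rho)\,:\,(\gamma,\rho(\gamma))\cdot y=y\text{ for all }\gamma\}\subset Y\times\Hom(\Gamma,H).
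\]
In particular, $\cX^\Gamma$ has an adequate moduli space $M'$, affine and of finite type over $M$.
\end{proposition}
\begin{proof}
The action descends to $M$ by the universal property. The map to the coarse quotient $M\to M/\Gamma$ is finite, so every \'etale cover of $M$ is refined by the pullback of an \'etale cover of $M/\Gamma$. We may therefore assume that $S$ and $M$ are affine and that $\cX$ has a faithful vector bundle $\mathcal E$.

The map $\pi:\cX\to\cZ$ is finite and flat. Thus $\pi_*\mathcal E$ is a vector bundle, of rank $n$ say, and $\pi^*\pi_*\mathcal E$ is faithful because it surjects onto $\mathcal E$. Its frame bundle $Y$ is an algebraic space which is affine over $\cX$, so $Y$ is affine by Serre's criterion \cite[Theorem 4.3.1]{Alp}. By construction $\cZ=[Y/\Gamma\times H]$.

A section over $B\Gamma_T$ is an $H$-torsor over $T$ with a $\Gamma$-action and a $(\Gamma\times H)$-equivariant map to $Y$. Trivializing the torsor gives the stated presentation. Finally, $\Hom(\Gamma,H)$ is affine of finite type because $\Gamma$ is finite and flat. Hence $\cX^\Gamma\to\cX$ is affine of finite type, and $M'$ is the relative spectrum of the direct image of $\oo_{\cX^\Gamma}$ on $M$.
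\end{proof}

\section{The moduli space of fixed points is finite}\label{sec-finite}

A finite group scheme over $k$ is \textbf{elementary} if it embeds in some vector group $\Ga^q$. It is then commutative, unipotent and killed by $p$; if $p=0$ it is trivial.

\begin{definition}
The stack $\cX_k$ satisfies \textbf{condition (U)} if, for every elementary group scheme $U$ acting trivially on $\cX_k$, every closed point $(x,a)$ of $\cX_k^U$ has $a=1$.
\end{definition}

\begin{theorem}\label{th-fixed}
Let $\cX$ be a stack of GIT type over $S$.
\begin{enumerate}
\item Let a finite flat group scheme $\Gamma$ act on $\cX$. Assume that, for every $k$, either $\Gamma_k$ is \'etale or $\cX_k$ satisfies (U). Then the moduli space of $\cX^\Gamma$ is finite over that of $\cX$.
\item If $\cX_k$ does not satisfy (U), the conclusion fails for the trivial action on $\cX_{k[t]}$ of some finite flat group scheme over $k[t]$.
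\end{enumerate}
\end{theorem}

\subsection{Two lemmas on valued fields}

Call a valued field $(K,v)$ \textbf{large} if it is algebraically closed and spherically complete, with value group $\R$. Every discretely valued field embeds in a large one. We write $R$, $\mm$ and $k$ for the valuation ring, maximal ideal and residue field, and choose $\varpi_r\in K$ with $v(\varpi_r)=r$ for each $r\in\R$. If $W$ is a finite free $R$-module and $w\in W_K$, then $v(w)$ is the least valuation of the coordinates of $w$.

\begin{lemma}\label{lemma-attained}
Let $f_1,\dots,f_l$ be regular functions on an integral $K$-variety $Z$. If
\[
\sup_{x\in Z(K)}\ \min_i v(f_i(x))\ge0,
\]
then there is $x\in Z(K)$ with $f_i(x)\in R$ for all $i$.
\end{lemma}
\begin{proof}
Let $B:=R[f_1,\dots,f_l]\subset K(Z)$. If $\mm B=B$, then $1=b\,\Phi(f_1,\dots,f_l)$ for some $b\in\mm$ and some polynomial $\Phi$ over $R$, of degree at most $e\ge1$. Evaluating at a point where all $v(f_i)>-v(b)/e$ gives a contradiction. Hence $\mm B\ne B$, and there is a valuation ring of $K(Z)$ which contains $B$ and dominates $R$. So the generic point of $Z$ solves the inequalities $v(f_i)\ge0$ in a valued extension of $K$. By Robinson's theorem \cite{Rob}, an algebraically closed non-trivially valued field is existentially closed in its valued extensions. There is therefore a solution over $K$.
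\end{proof}

\begin{lemma}\label{lemma-building}
Let $W$ be a finite free representation of $H=\GL_n$ over $R$, and let $w\in W_K$. Suppose that $C:=\{h\in H(K):hw\in W\}$ is non-empty and stable under right multiplication by a finite subgroup $F\subset H(K)$. Then $hFh^{-1}\subset H(R)$ for some $h\in C$.
\end{lemma}
\begin{proof}
Since $K$ is large, $H(R)\backslash H(K)$ is the space of all norms on $K^n$. It is a complete CAT(0) space on which $H(K)$ acts by isometries, and any two points lie in an apartment $H(R)\backslash H(R)T(K)h_0\cong\R^n$, where $T$ is the diagonal torus \cite[Sections 1 and 3]{BE}. On an apartment, $h\mapsto v(hw)$ is a minimum of affine functions whose linear parts are weights of $W$. This function is therefore concave and Lipschitz, and $H(R)\backslash C$ is closed and convex. By the Bruhat--Tits fixed point theorem it contains a point fixed by $F$.
\end{proof}

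\subsection{Congruence subgroups}

Let $\Gamma$ be finite and flat over $R$, and let $x_1,\dots,x_q$ be an $R$-basis of the augmentation ideal of its coordinate ring $R[\Gamma]$. For $\gamma\in\Gamma(K)=\Gamma(R)$ set $v(\gamma):=\min_iv(x_i(\gamma))$. Given $r\ge0$, the conditions $v(\gamma)\ge r$ and $v(\gamma)>r$ define the kernels of reduction modulo $\varpi_r$ and modulo $\varpi_r\mm$. Let $\Gamma^{\ge r}$ and $\Gamma^{>r}$ be the open and closed subgroup schemes of $\Gamma_K$ with these points. Let
\[
A_r\subset K[\Gamma^{\ge r}]\quad\text{and}\quad A_r^+\subset K[\Gamma^{>r}]
\]
be the $R$-subalgebras generated by the functions $x_i/\varpi_r$, and set $\Gamma_r:=\Spec A_r$. Note that $\Gamma_0=\Gamma$.

\begin{lemma}\label{lemma-congruence}
\begin{enumerate}
\item $\Gamma_r$ is a finite flat group scheme with generic fibre $\Gamma^{\ge r}$ and a homomorphism $\Gamma_r\to\Gamma$. Its identity component is $\Spec A_r^+$, and each component is a translate of this one by a point of $\Gamma_r(R)$.
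\item If $r>0$, then $(\Gamma_r)_k$ is elementary and maps trivially to $\Gamma_k$.
\item If $s>r$ is close to $r$, then $\Gamma^{\ge s}=\Gamma^{>r}$ and $\varpi_{q^2(s-r)}A_s\subset A_r^+$. If $s<r$ is close to $r$, then $\Gamma^{\ge s}=\Gamma^{\ge r}$ and $\varpi_{q^2(r-s)}A_r\subset A_s$.
\end{enumerate}
\end{lemma}
\begin{proof}
Set $u_i:=x_i/\varpi_r$. The algebra $K[\Gamma^{\ge r}]$ has dimension at most $q+1$, and the eigenvalues of multiplication by $u_i$ on it lie in $R$. By Cayley--Hamilton, $A_r$ is spanned by monomials of degree at most $q^2$ in the $u_i$. It is thus finite and torsion-free, hence free. Since $v$ takes finitely many values on $\Gamma(K)$, this also proves (3).

The antipode preserves the span of the $u_i$, and there are $c_{ijl}\in R$ with
\[
\Delta u_i=u_i\otimes1+1\otimes u_i+\varpi_r\sum_{j,l} c_{ijl}\,u_j\otimes u_l .
\]
So $A_r$ is a Hopf algebra. If $r>0$, then modulo $\mm$ the generators $u_i$ are primitive and the $x_i$ vanish, which gives (2).

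As $R$ is henselian, $A_r$ is a product of finite free local algebras. Each has an $R$-point because $K$ is algebraically closed. A point $\gamma$ lies in the identity component exactly when all $u_i(\gamma)\in\mm$, that is, when $v(\gamma)>r$. This completes (1).
\end{proof}

\subsection{Proof of Theorem \ref{th-fixed}}

(1) We use the notation of Proposition \ref{prop-parameter}; condition (U) is unaffected by the localization made there. Since $M'\to M$ is affine of finite type, it suffices to check the valuative criterion. Take a discrete valuation ring $R_0$ with fraction field $K_0$, and a $K_0$-point of $M'$ whose image in $M$ extends to $R_0$. After an extension of discrete valuation rings it lifts to $(y,\rho)\in Y'(K_0)$. Since $\cX\to M$ is universally closed, after a further extension and a translation by $H(K_0)$ we may assume that $y\in Y(R_0)$; see \cite[Appendix A]{AHH}.

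The closure of the generic fibre of $Y_{R_0}$ has a torsion-free coordinate ring. A finite subcomodule generating this ring gives a closed equivariant embedding in a finite free representation $W$ of $\Gamma\times H$. Now extend scalars to the valuation ring $R$ of a large field $K\supset K_0$. We regard $\rho$ as a matrix with entries in $K[\Gamma]$, on which $H$ acts by conjugation.

Call $r\ge0$ \textbf{good} if there is $h\in H(K)$ such that
\[
hy\in W\quad\text{and}\quad h\rho h^{-1}\vert_{\Gamma^{\ge r}}\in M_n(A_r).
\]
It is enough to prove that $0$ is good. For then a translate of $(y,\rho)$ lies in $Y'(R)$, so every function on $M'$ takes a value in $R\cap K_0=R_0$ at our point.

The entries of $\rho-1$ are $K$-linear combinations of the $x_i$, so all large $r$ are good. Let $r$ be the infimum of the good numbers.

\textbf{Claim 1:} $r$ is good. We may assume that there are good numbers $s>r$ arbitrarily close to $r$. Set
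\[
W^+:=W\oplus M_n(A_r^+)\quad\text{and}\quad w:=(y,\rho\vert_{\Gamma^{>r}})\in W^+_K .
\]
By Lemma \ref{lemma-congruence}(3), $\sup_hv(hw)\ge0$. By Lemma \ref{lemma-attained}, the set $C:=\{h:hw\in W^+\}$ is non-empty.

Let $\gamma\in\Gamma_r(R)$. Then $\rho(\gamma)y=\gamma^{-1}y$, and conjugating $\rho$ by $\rho(\gamma)$ amounts to precomposing it with conjugation by $\gamma$. The latter preserves the identity component $\Spec A_r^+$. Hence $\rho(\gamma)w=\phi_\gamma(w)$ for an automorphism $\phi_\gamma$ of $W^+$ which commutes with $H$, and so $C\rho(\gamma)=C$. By Lemma \ref{lemma-building} there is $h\in C$ such that $h\rho(\gamma)h^{-1}\in H(R)$ for all $\gamma\in\Gamma_r(R)$. Thus $h\rho h^{-1}$ is integral on the identity component of $\Gamma_r$ and on all its translates. The claim follows from Lemma \ref{lemma-congruence}(1).

\textbf{Claim 2:} $r=0$. If $\Gamma_k$ is \'etale, then $\Gamma^{>0}$ is trivial and every positive number is good. Otherwise $\cX_k$ satisfies (U). Suppose that $r>0$. By Claim 1 we may assume that $y\in W$ and that $\rho_r:=\rho\vert_{\Gamma^{\ge r}}$ defines a homomorphism $\Gamma_r\to H_R$. The equation $(\gamma,\rho_r(\gamma))y=y$ holds on $\Gamma_r$ by flatness. By Lemma \ref{lemma-congruence}(2), the reduction $\bar\rho_r$ is therefore a homomorphism from an elementary group scheme to the stabilizer of the reduction $\bar y$ in $H_k$.

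By (H1) and (U), there is a cocharacter $\lambda$ of $H_k$ such that $\bar y$ has only weights $\ge0$ and $\bar\rho_r-1$ has only weights $>0$. Lift $\lambda$ to $H_R$. The components of $y$ of negative weight, and those of $\rho_r-1$ of non-positive weight, have positive valuation. So for small $\epsilon>0$ the element $h:=\lambda(\varpi_\epsilon)$ satisfies
\[
hy\in W\quad\text{and}\quad h\rho_rh^{-1}-1\in\varpi_\delta M_n(A_r)\quad\text{for some }\delta>0 .
\]
By Lemma \ref{lemma-congruence}(3), every $s<r$ close to $r$ is good. This contradicts the definition of $r$ and proves (1).

(2) Let $U\subset\Ga^q$ be elementary and let $(x,a)$ be a closed point of $\cX_k^U$ with $a\ne1$. Let $\Gamma$ be the schematic image of the homomorphism $U_{k[t]}\to\mathbb G_{a,k[t]}^q$ given by $u\mapsto tu$. It is finite and flat over $k[t]$. The induced homomorphism $j:U_{k[t]}\to\Gamma$ is an isomorphism for $t\ne0$ and trivial for $t=0$.

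Suppose that the moduli space of $\cX_{k[t]}^\Gamma$ is finite over that of $\cX_{k[t]}$. Then the map from $\cX_{k[t]}^\Gamma$ to the latter is closed, so the $k(t)$-point $(x,a\circ j^{-1})$ specializes to a point over $t=0$. Composition with $j$ is a morphism $\cX^\Gamma_{k[t]}\to\cX_k^U$. It sends the first point to $(x,a)$ and the second to a point with trivial action. This is impossible, since $(x,a)$ is closed. \qed

\section{The moduli space for \texorpdfstring{$\Gamma$}{Gamma} trivial}\label{sec-trivial}

\begin{proposition}\label{prop-trivial}
The stack $\Bun^{ss}$ is of GIT type, and its moduli space $\Mm(X,G)$ is projective over $S$.
\end{proposition}

Over a field see \cite{Ram,GLSS,He1}. We include a proof for lack of a reference covering every $S$ and $G$. It combines Seshadri's evaluation at many points \cite{Se1} with estimates as in \cite{GLSS} and a form of Langton's argument.

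Let $E$ be the vector bundle associated with a faithful representation of $G$. The direct image of a sufficiently ample twist of $E$ is a faithful vector bundle on $\Bun^{ss}$, so we only need a projective adequate moduli space. Let $\Lambda$ be the centre of $[G,G]$. The map from $G$-bundles of type $d$ to $G/\Lambda$-bundles of the induced type preserves and reflects semistability. It is a torsor under the stack of $\Lambda$-bundles; its faithful flatness can be checked on the fibres over $S$, for which see \cite[Section 2]{BH}. It is thus a gerbe under the linearly reductive group $\Lambda$ followed by a finite morphism, so we may replace $G$ by $G/\Lambda$. This is the product of a semisimple group and a torus, and bundles for a torus form a gerbe over a product of Picard schemes. We may therefore assume that $G$ is \textbf{semisimple}.

\subsection{Grassmannian and linearization}

Fix $G\subset\SL_n$ and a closed equivariant embedding of the affine scheme $\SL_n/G$ in a representation $W$ of $\SL_n$, all defined over $\Z$. A $G$-bundle $Q$ is determined by its vector bundle $E$, with trivialized determinant, and a section $\sigma$ of $E(W)$.

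Fix $c\ge0$ and let $\cU:=\Bun^{\le c}$. We shall choose $m\gg0$ and then $N\gg0$. \'Etale locally on $S$, there are a line bundle $\oo_X(1)$ of degree $1$ and disjoint sections $x_1,\dots,x_N$ along which it is trivialized. Let $Y\to\cU$ be the $G^N$-torsor of trivializations along the $x_i$. For $m$ large, $E(m)$ is globally generated and $H^1(E(m))=0$. For $N$ large, the subspace
\[
V:=H^0(E(m))\subset\bigoplus_{i=1}^NE_{x_i}
\]
defines an equivariant morphism $Y\to\Gr$ to a Grassmannian. The Pl\"ucker bundle pulls back to the inverse determinant of cohomology of $E$, up to a line bundle from $S$.

This morphism is a monomorphism for $N$ large. Indeed, two families with the same image give quotients $E(m)$ and $E'(m)$ of $V\otimes\oo_X$ which agree along the $x_i$. The map from the kernel of either one to the other vanishes along all the $x_i$, so it is zero by boundedness. Thus there is a unique isomorphism $E\cong E'$ respecting the trivializations. For the same reason it matches $\sigma$ and $\sigma'$.

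By Zariski's main theorem, $Y$ is an invariant open subscheme of a $G^N$-scheme $\overline Y$ which is finite over $\Gr$. We linearize $\overline Y$ by the Pl\"ucker bundle. Let $Y^\circ\subset Y$ be the locus where $Q$ is semistable.

\subsection{Hilbert--Mumford criterion vs semistability}

Let $y\in Y(k)$. A cocharacter $\lambda=(\lambda_i)$ of $G^N$ defines decreasing filtrations of the fibres $E_{x_i}$, where $E_{x_i}^t$ is the sum of the weight spaces of weight at least $t$. These induce a filtration $V^t$ of $V$. The lowest weight occurring in the Pl\"ucker vector of $y$ is
\[
w(y,\lambda)=\sum_tt\dim(V^t/V^{t+1}).
\]

A filtration $(\cP,\nu)$ of $Q$ gives a filtration $F^t$ of $E$ by subbundles. The number $\sum_t\deg F^t$ is the degree of the character dual to $\nu$ under the trace form, so it is a combination of the $d_\alpha$, $\alpha\in I$, with positive coefficients. If $F^t_{x_i}=E^t_{x_i}$ for all $i$ and $t$, and $\gr Q\in\cU$, then the Rees construction shows that $\lim\lambda(z)y$ exists in $Y$, with underlying bundle $\gr Q$.

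\begin{lemma}\label{lemma-HM}
Let $m\gg0$ and then $N\gg0$. For $y\in Y^\circ(k)$ we have $w(y,\lambda)\le0$. If equality holds, then $\lim\lambda(z)y\in Y^\circ$.
\end{lemma}
\begin{proof}
Let $F^t\subset E$ be the subbundle such that $V^t$ generates $F^t(m)$ generically. Let $F_1\subsetneq\dots\subsetneq F_l=E$ be the distinct non-zero terms, let $t_j$ be the largest $t$ with $F^t=F_j$, and set $a_j:=t_j-t_{j+1}>0$ for $j<l$. Write
\[
\epsilon:=-\sum_tt\rk(F^t/F^{t+1})\quad\text{and}\quad e(F):=h^0(F(m))-(m+1-g)\rk F .
\]
Since $V^t\subset H^0(F^t(m))$,
\begin{equation}\label{eq-weight}
w(y,\lambda)\le-(m+1-g)\epsilon+\sum_{j<l}a_je(F_j),
\end{equation}
with equality only if $V^t=H^0(F^t(m))$ for all $t$.

For $b\in\R_{\ge0}^{l-1}$, give the flag $F_\bullet$ the weights with sum zero and gaps $b_j$. Let $-\mu(b)$ be the lowest weight occurring in $\sigma$ at the generic point. The function $\mu$ is a maximum of linear forms taken from a finite list depending only on $W$. So the orthant is a union of cones on which $\mu$ is linear, generated by non-zero integral vectors $b$ with $\sum b_j\le A$, for a constant $A$ depending only on $W$. For integral $b$ we have $\mu(b)\in\frac1n\Z$.

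Suppose that $b$ is integral and $\mu(b)\le0$. Apply (H2) to the closed orbit $\SL_n/G$ at the geometric generic point. It shows that $\mu(b)=0$ and that a multiple of the weighted flag is induced there by a cocharacter $\nu$ of $G$. Since $G/P(\nu)$ is a closed subscheme of the flag variety of $\SL_n$, the weighted flag comes, up to a multiple, from a filtration of $Q$. By (\ref{eq-degrees}) we conclude that
\begin{equation}\label{eq-mu}
\mu\ge0,\quad\text{and}\quad\mu(b)=0\ \text{ implies }\ \sum_jb_j\deg F_j\le0 .
\end{equation}

Next we compare $\mu(a)$ with $\epsilon$. For fixed $m$ the flags $F_\bullet$ form a bounded family, as $\deg F_j(m)\ge0$. Thus there is a bound on the number of points where some $V^t$ fails to generate $F^t(m)$. There is also a bound on the number of zeros of the leading term of $\sigma$, which is a non-zero section of a graded piece of $E(W)$. For $N$ large, some $x=x_i$ avoids all these points. Then $F^t_x\subset E^t_x$ for all $t$. In a basis adapted to both filtrations, the weights of the second exceed those of the first by non-negative amounts with sum $\epsilon$. As $\sigma(x)$ has only weights $\ge0$ for the second filtration,
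\[
\epsilon\ge0\quad\text{and}\quad\mu(a)\le C_0\epsilon,
\]
where $C_0>0$ depends only on $W$. Hence (\ref{eq-weight}) gives
\[
w(y,\lambda)\le-\epsilon+\psi(a),\quad\text{where}\quad\psi(b):=\sum_jb_je(F_j)-\frac{m-g}{C_0}\,\mu(b).
\]

Let $C_1>0$ bound the slopes of the subbundles of all our $E$. Call $F\subset E$ regular if $F(m)$ is globally generated and $H^1(F(m))=0$; then $e(F)=\deg F\le nC_1$. Given $C_2>0$, the subbundles of degree at least $-C_2$ form a bounded family, so they are regular for $m$ large. For the others, apply the bound $h^0\le\rk\cdot\max(\slope+1,0)$ to the Harder--Narasimhan factors of $F(m)$. It gives $e(F)\le n(C_1+g)-C_2/n$ once $m\ge C_2$. We choose $C_2$ so that this is less than $-AnC_1$.

Now let $b$ be one of the generators above. If $\mu(b)>0$, then $\psi(b)\le AnC_1-(m-g)/(nC_0)<0$ for $m$ large. If $b_j>0$ for some non-regular $F_j$, then again $\psi(b)<0$. Otherwise $\psi(b)=\sum b_j\deg F_j\le0$ by (\ref{eq-mu}). It follows that $\psi(a)\le0$ and $w(y,\lambda)\le0$.

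If $w(y,\lambda)=0$, then $\epsilon=\mu(a)=\psi(a)=0$, all the $F_j$ are regular, and $V^t=H^0(F^t(m))$. Hence $F^t_{x_i}\subset E^t_{x_i}$ for every $i$, with equality because $\epsilon=0$. Moreover $F^\bullet$ comes from a filtration of $Q$ and $\sum_t\deg F^t=0$. By (\ref{eq-degrees}) and Lemma \ref{lemma-gr}, $\gr Q$ is semistable, so the limit lies in $Y^\circ$.
\end{proof}

\subsection{The moduli space is projective}

\begin{proof}[Proof of Proposition \ref{prop-trivial}]
By GIT over a base \cite{Se2,Alp}, the stack $[\overline Y^{ss}/G^N]$ has a projective adequate moduli space. By Lemma \ref{lemma-HM}, $Y^\circ\subset\overline Y^{ss}$. If $y\in Y^\circ(k)$ and $\lim\lambda(z)y\in\overline Y^{ss}$, then $w(y,\lambda)=0$ and the limit lies in $Y^\circ$. By (H1), the open set $Y^\circ$ contains the closed orbit in the orbit closure of each of its points, so it is saturated. Thus $\Bun^{ss}$ has an adequate moduli space $\Mm(X,G)$, on which a power of the inverse determinant of cohomology descends to a relatively ample line bundle. Both are canonical, so they descend from the \'etale cover to $S$.

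It remains to check the valuative criterion. Let $Q$ be a semistable bundle over the fraction field of a discrete valuation ring $R_0$. After extending $R_0$, it has a Borel reduction, so it is trivial outside a divisor. Gluing with the trivial bundle extends $Q$ to the complement of finitely many closed points of the regular surface $X_{R_0}$. It then extends to all of $X_{R_0}$ by \cite[Theorem 6.13]{CS}. Choose $c$ so that this extension lies in $\cU$, and pass to a large field $K$. We obtain $y\in Y(R)$ with generic point in $Y^\circ$. It suffices to find a translate of $y$ in $Y^\circ(R)$.

Let $\xi$ be a Pl\"ucker vector of $y$. Some non-constant homogeneous invariant does not vanish at $\xi$, so
\[
\beta:=\sup\{v(h\xi)\,:\,h\in G^N(K),\ hy\in Y(R)\}
\]
is finite. Cover $Y_R$ by finitely many affine open sets. For one of them, $Y_1$, the supremum over those $h$ with $hy\in Y_1(R)$ is still $\beta$. Apply Lemma \ref{lemma-attained} to the variety $\{h:hy\in(Y_1)_K\}$, the coordinates of $hy$ in $Y_1$, and those of $\varpi_\beta^{-1}h\xi$. We find that $\beta$ is attained. After translating and rescaling we may assume that $y\in Y(R)$ and $v(\xi)=\beta=0$.

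Suppose that the bundle $Q_k$ of the reduction $\bar y$ is unstable. Take a filtration whose parabolic subgroup is the canonical one, and a cocharacter $\lambda$ of $G^N_R$ inducing its fibres at the $x_i$. The canonical parabolic subgroups of $Q_k$ and $\gr Q_k$ have the same degree, so $y_0:=\lim\lambda(z)\bar y$ lies in $Y$. Since $V^t\supset H^0(F^t(m))$, Riemann--Roch gives $w(\bar y,\lambda)\ge\sum_t\deg F^t>0$. Hence $v(\lambda(\varpi_\epsilon)\xi)>0$ for small $\epsilon>0$.

On the other hand, embed $\overline Y_R$ in a projective space on which $\lambda$ acts diagonally. In these coordinates one sees that $\lambda(\varpi_\epsilon)y$ reduces to $y_0$ for small $\epsilon>0$, so it lies in $Y(R)$. This contradicts $\beta=0$.
\end{proof}

\section{The moduli space for general \texorpdfstring{$\Gamma$}{Gamma}}\label{sec-general}

In this section $G$ is again reductive, and we assume (T). By Remark \ref{rem-fixed} and Propositions \ref{prop-parameter} and \ref{prop-trivial}, the stack $\cB^{ss}=(\Bun^{ss})^\Gamma$ has an adequate moduli space $\Mm(X,G,\hat G)$, affine over $\Mm(X,G)$.

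\subsection{S-equivalence vs polystability}

\begin{proposition}\label{prop-polystable}
The closed points of $\cB_k^{ss}$ are the polystable objects. The stable objects form the preimage of an open subscheme of $\Mm(X,G,\hat G)$.
\end{proposition}
\begin{proof}
Write $\Aut^\Gamma(Q)$ for the automorphism group of $Q$ in $\cB^{ss}$. By Lemma \ref{lemma-gr} and functoriality of the Rees construction, a morphism $\Theta\to\cB_k^{ss}$ sending $1$ to $Q$ is the same as a $\Gamma$-invariant filtration $(\cP,\lambda)$ with $\deg\cP=0$. Every invariant $\cP$ of degree $0$ occurs, since its canonical $\lambda$ is invariant. In the presentation $[Y'/H]$ these morphisms are given by cocharacters of $H$ for which the limit exists. By (H1), $Q$ is closed if and only if $\gr Q\cong Q$ equivariantly for all such filtrations.

By (H2), $\gr Q\cong Q$ if and only if the filtration is induced by a cocharacter of $\Aut^\Gamma(Q)$. The centralizer of such a cocharacter is an invariant Levi subgroup of $\cP$. Conversely, an invariant Levi subgroup lifts $\lambda$ to such a cocharacter. This proves the first assertion.

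Let $Z$ be the centre of $G$. The fibres of $Z^\Gamma$ have constant dimension $\delta$, and $Z^\Gamma\subset\Aut^\Gamma(Q)$. If $Q$ is polystable, then $\Aut^\Gamma(Q)_{\mathrm{red}}$ is reductive, being the stabilizer of a closed orbit in an affine variety. It has dimension $\delta$ if and only if all its cocharacters lie in $Z$. By the previous paragraph this happens exactly when $Q$ is stable.

The locus where $\dim\Aut^\Gamma(Q)>\delta$ is closed, and so is its image in the moduli space. Over the complement each fibre is a single orbit, since a non-closed orbit has a stabilizer of smaller dimension than the closed one. This complement is the required open subscheme.
\end{proof}

\subsection{Unipotent automorphisms of semistable bundles}

\begin{proposition}\label{prop-U}
If $p$ is not a torsion prime of $G$, then $\Bun_k^{ss}$ satisfies (U).
\end{proposition}
\begin{proof}
We may assume that $p>0$. Let $U$ be elementary and let $(Q,a)$ be a closed point of $(\Bun_k^{ss})^U$. By Proposition \ref{prop-polystable} it is a polystable $U$-equivariant bundle.

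Regard $a$ as a homomorphism $U\times X_k\to\cG_Q$. It lands in the derived group because $U$ is unipotent. The simply connected cover of the derived group pulls back to a central extension of $U\times X_k$ by an \'etale group of order prime to $p$. The commutator pairing of this extension is killed by $p$, hence trivial, so the extension is commutative and splits. Thus $a$ lifts to the simply connected cover. Let $\cG'$ be a simple factor of the cover. We must show that the component $a':U\times X_k\to\cG'$ is trivial.

All parabolic subgroups of $\cG'$ have degree at most $0$. Polystability, applied with the canonical cocharacter, gives the following.
\begin{enumerate}
\item[$(*)$] Every parabolic subgroup of $\cG'$ of degree $0$ containing the image of $a'$ equals $P(\lambda)$ for a cocharacter $\lambda$ of $\cG'$ commuting with $a'$.
\end{enumerate}
Suppose that $a'\ne1$. We distinguish two cases.

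\textbf{Types $A_n$, $C_n$ and $G_2$.} By Tsen's theorem, in the first two types $\cG'$ is $\SL(E)$ or $\Sp(E)$, where $E$ is a vector bundle and the symplectic form has values in a line bundle $L$. In type $G_2$ we have $p\ne2$, and $\cG'$ is the automorphism group of a rank $7$ bundle $E$ of imaginary octonions. This carries a non-degenerate symmetric form with values in $L=\oo_X$, and a cross product such that $\langle x\times y,z\rangle$ is alternating and
\begin{equation}\label{eq-cross}
x\times(x\times y)=\langle x,y\rangle x-\langle x,x\rangle y .
\end{equation}
Call a proper non-zero subbundle $F\subset E$ \textbf{admissible} if it is arbitrary in type $A_n$, isotropic in type $C_n$, and isotropic with $F\times F=0$ in type $G_2$. By the standard description of the flag varieties of these groups, the stabilizer of an admissible $F$ is a maximal parabolic subgroup. Its degree is a positive multiple of $\slope F-\slope E$.

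\textbf{Claim:} Let $F\subset E$ be a proper non-zero semistable subbundle with $\slope F\ge\slope E$. Assume that $F$ is isotropic in types $C_n$ and $G_2$, and that $\langle F\times F,F\rangle=0$ in type $G_2$. Then $\slope F=\slope E$, and either $F$ or $F\times F$ is an admissible subbundle of this slope.

Only type $G_2$ with $F\times F\ne0$ needs an argument. Then $F$ has rank $2$ or $3$. By (\ref{eq-cross}), the products $x\times y$ of vectors in $F$ are isotropic. If $\rk F=3$ they lie in $F$, since they are orthogonal to the maximal isotropic subbundle $F$. The operators $x\times(-)$ on $F$ then have square zero, so they anticommute, and at the generic point they have a common non-zero kernel. In both cases, therefore, $F\times F$ is isotropic of rank one.

It is a quotient of $\bigwedge^2F$, which is $\det F$ or $F^*\otimes\det F$ and so is semistable. Thus $\deg(F\times F)\ge2\slope F\ge0$. Its saturation is admissible and has degree at most $0$. Hence $\slope F=0$ and $F\times F$ is a subbundle of degree $0$, proving the claim.

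If $E$ were unstable, its maximal destabilizing subbundle $F$ would contradict the claim. Indeed, $\Hom(F,F^*\otimes L)=0$, and in type $G_2$ also $\Hom(\bigwedge^3F,\oo_X)=0$. So $E$ is semistable.

Let $J$ be the augmentation ideal of the group algebra of $U$. It is nilpotent and acts on $E$ by endomorphisms. Hence $E^U$, $JE$ and $F:=E^U\cap JE$ are semistable subbundles of the same slope as $E$, and $F\neq0,E$ because $a'\ne1$. In types $C_n$ and $G_2$ we have $E^U=(JE)^\perp$, so $F$ is isotropic. In type $G_2$, multiplication by a local section of $E^U$ commutes with $U$, so $F\times F\subset F$.

By the claim, $F$ contains an admissible subbundle $F'$ of the same slope. By $(*)$ its stabilizer is $P(\lambda)$, with $\lambda$ commuting with $U$. Then $F'$ is the highest weight subbundle of $\lambda$, and the other weight subbundles give a $U$-invariant complement $F''$. So $F'\subset JE=JF''\subset F''$, a contradiction.

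\textbf{The other types.} Here we follow the use of the instability flag in \cite{RR}. Let $\bar U\ne1$ be the image of $U$ in the algebraic group of global sections of $\cG'$. Take a non-zero element of $\Lie\bar U$ or, if there is none, apply (V2) to a non-trivial element of $\bar U(k)$. Either way we obtain a non-zero nilpotent section $\phi$ of $\Lie\cG'$ which is fixed by the centralizer of $\bar U$, and in particular by $\bar U$.

Write $\Lie\cG'$ as the adjoint bundle of a bundle for a simple adjoint group $G'$. By (V1), on a dense open subset of $X_k$ the section $\phi$ takes values in a single orbit $G'e$. Let $\nu$ be Kempf's optimal cocharacter for $e$ \cite{Kem}. The stabilizer of $e$ is smooth and its $k$-points lie in $P(\nu)$, so there is an equivariant morphism $G'e\to G'/P(\nu)$. Composing $\phi$ with it gives a reduction to $P(\nu)$, which extends to all of $X_k$. The corresponding parabolic subgroup $\cP\subset\cG'$ is normalized by $U$, so it contains the image of $a'$. Moreover $\phi$ is a section of $\Lie R_u\cP$.

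Let $e_j$ be the component of $e$ of lowest $\nu$-weight $j>0$. By \cite[Proposition 1.12]{RR}, there is a polynomial $f$ on the weight $j$ subspace with $f(e_j)\ne0$ and $f(l\cdot u)=\chi(l)f(u)$ for $l$ in the Levi subgroup. Here $\chi$ is a positive multiple of the character dual to $\nu$. Thus $f(\phi)$ is a non-zero section of the line bundle associated with $\chi$, which has therefore degree at least $0$. This degree is a combination of the $d_\alpha$ with positive coefficients, so $\deg\cP=0$ by (\ref{eq-degrees}).

By $(*)$, $\cP=P(\lambda)$ with $\lambda$ centralizing $\bar U$, and hence fixing $\phi$. But $\lambda$ has only positive weights on $\Lie R_u\cP$, a contradiction.
\end{proof}

\subsection{The moduli space}

\begin{theorem}\label{th-main}
Assume that, for every $s\in S$, either $\Gamma_s$ is \'etale or the characteristic of $s$ is not a torsion prime of $G$. Then $\cB^{ss}$ has an adequate moduli space $\Mm(X,G,\hat G)$, which is finite over $\Mm(X,G)$ and projective over $S$. Its $k$-points are the isomorphism classes of polystable twisted $\Gamma$-equivariant $G$-bundles of type $d$ over $X_k$, and the stable ones form an open subscheme.
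\end{theorem}
\begin{proof}
Existence was noted at the start of this section. Finiteness follows from Theorem \ref{th-fixed} and Proposition \ref{prop-U}, and projectivity then follows from Proposition \ref{prop-trivial}. The points are described by Proposition \ref{prop-polystable}.
\end{proof}

\section{The moduli space at a torsion prime}\label{sec-torsion}

We now regard $G$ as a group over $\Z$, and take $\hat G=G\times\Gamma$ and $d=0$. By Steinberg's theorem \cite[Theorem 2.28]{St}, if $p$ is a torsion prime then $G(\overline{\mathbb Q})$ has an elementary abelian $p$-subgroup, of rank at most $3$, which lies in no torus.

\begin{theorem}\label{th-torsion}
Let $p$ be a torsion prime of $G$.
\begin{enumerate}
\item The scheme $\Hom(\mu_p^3,G)\sslash G$ is not finite over $\Z_{(p)}$.
\item There is a group scheme $\Gamma=\prod_i\alpha_{p^{n_i}}$ over $\mathbb F_p$ such that $\Hom(\Gamma,G)\sslash G$ has positive dimension.
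\item Let this $\Gamma$ act trivially on a curve $X$ over an algebraically closed field of characteristic $p$. Then $\cB^{ss}$ is not corepresented by a proper algebraic space.
\end{enumerate}
\end{theorem}
\begin{proof}
(1) Let $\rho:\mu_p^3\to G$ be a homomorphism over $\overline{\mathbb Q}$ which factors through no torus. If the quotient were finite, then $[\Hom(\mu_p^3,G)/G]$ would be universally closed over $\Z_{(p)}$. A conjugate of $\rho$ would then extend over a complete discrete valuation ring $R_0$ with algebraically closed residue field $k$ of characteristic $p$.

The special fibre of the extension is determined by its differential, which is given by commuting semisimple elements of $\Lie G_k$. These are tangent to a common maximal torus \cite[9.1 and 11.8]{Bor}. So, after conjugation, the special fibre lands in the split maximal torus $T_k$, and it lifts to a homomorphism into $T_{R_0}$. Two homomorphisms from a group of multiplicative type to $G_{R_0}$ with the same special fibre are conjugate \cite[XI, 5.2]{SGA}. Hence $\rho$ factors through a torus over an extension of $\overline{\mathbb Q}$, and therefore over $\overline{\mathbb Q}$. This is a contradiction.

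(2) By (1) and Theorem \ref{th-fixed}, the stack $BG_k$ fails (U) for some $k$ of characteristic $p$. So there are an elementary group scheme $U=U^0\times U(k)$ and a homomorphism $1\ne a:U\to G_k$ with closed conjugacy class.

We claim that the closure of the class of $a\vert_{U^0}$ does not contain the trivial homomorphism. Suppose that it does. If $a\vert_{U^0}\ne1$, set $U':=U^0$. Otherwise let $U'\subset U(k)$ be cyclic with $a\vert_{U'}\ne1$. In both cases $a\vert_{U'}$ is non-trivial and degenerates to $1$. Kempf's optimal cocharacter $\lambda$ for this degeneration contracts $a\vert_{U'}$ to $1$, and $P(\lambda)$ contains every $k$-point centralizing $a(U')$ \cite{Kem}. Thus $P(\lambda)$ contains $a(U^0)$ and $a(U(k))$, and $\lim\lambda(z)a\lambda(z)^{-1}$ exists. It is trivial on $U'$ and conjugate to $a$, which is impossible.

By the claim, some invariant function on $\Hom(U^0,G)$ separates $a\vert_{U^0}$ from $1$. Now $U^0$ is infinitesimal and killed by the Verschiebung. It corresponds to a vector space with a nilpotent Frobenius-linear operator, so $U^0\cong\prod_i\alpha_{p^{n_i}}$ \cite[IV, \S3.6]{DG}. Multiplication by $t\in\mathbb A^1$ is a family of endomorphisms of this product. Composing it with $a$ gives a line in $\Hom(U^0,G)$ joining $1$ to $a\vert_{U^0}$, on which our invariant function is not constant. So the quotient has positive dimension over $k$, and hence over $\mathbb F_p$.

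(3) By (2), there is an invariant function on $\Hom(\Gamma,G)$ taking infinitely many values. Restriction to a point of $X$ is a morphism $\cB^{ss}\to[\Hom(\Gamma,G)/G]$. It is surjective, since the trivial bundle with the action given by any homomorphism is semistable. Thus $\cB^{ss}$, and any space corepresenting it, has a regular function taking infinitely many values.
\end{proof}

Suppose that $X=\PP^1_S$, with any $\Gamma$-action. Then $\Bun^{ss}=BG$, and an equivariant structure on the trivial bundle is a homomorphism $\Gamma\to G$, since maps from $\PP^1$ to $G$ are constant. By Proposition \ref{prop-underlying}, which needs no hypothesis in genus $0$,
\begin{equation}\label{eq-P1}
\cB^{ss}=[\Hom(\Gamma,G)/G].
\end{equation}
Theorems \ref{th-main} and \ref{th-torsion} therefore give the following.

\begin{corollary}\label{cor-hom}
For a prime $p$, the following conditions are equivalent.
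\begin{enumerate}
\item $p$ is not a torsion prime of $G$.
\item The stack $\cB^{ss}$ has a projective adequate moduli space for all data $(X,\Gamma,\hat G,d)$ over all connected noetherian $\Z_{(p)}$-schemes $S$.
\item $\Hom(\Gamma,G)\sslash G$ is finite over $S$ for all finite flat group schemes $\Gamma$ over all such $S$.
\item $\Hom(\Gamma,G)\sslash G$ is finite for all infinitesimal group schemes $\Gamma$ over $\mathbb F_p$.
\end{enumerate}
\end{corollary}

\begin{remark}\label{rem-examples}
By (\ref{eq-P1}) and Theorem \ref{th-torsion}(1), the word \'etale in the Main Theorem cannot be replaced by linearly reductive.

Nor can the hypothesis be replaced by faithfulness of the action. The operators $x$ and $d/dx$ on $k[x]/(x^p)$ have vanishing $p$-th powers and commute modulo scalars, so they define an embedding $\alpha_p\times\alpha_p\subset\PGL_p$. They generate the full matrix algebra, so this subgroup lies in no proper parabolic subgroup and does not degenerate to $1$. By the end of the proof of (2), we may take $\Gamma=\alpha_p\times\alpha_p$ for $G=\PGL_p$. For $p=2$ the same embedding makes $\Gamma$ act faithfully on $\PP^1$. By (\ref{eq-P1}), the resulting moduli space is affine of positive dimension.
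\end{remark}

\end{document}
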